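\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The catenary degree and half the Davenport constant]{The catenary degree of Krull monoids is asymptotically at most half the Davenport constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a Krull monoid with prime divisors in all classes and with finite class group $G$, where $|G|\ge 3$. The catenary degree $\mathsf c(H)$ is bounded by the Davenport constant $\mathsf D(G)$, with equality precisely for cyclic groups and elementary $2$-groups. We show that away from these two extremes the bound can be halved. If the exponent and the rank of $G$ are $o(\mathsf D(G))$, then $\mathsf c(H)\le (\frac12+o(1))\mathsf D(G)$. The estimate is explicit and needs no information on the value of $\mathsf D(G)$. The constant $\frac12$ is best possible: for all $p$-groups in this range, both the catenary degree and the largest distance in sets of lengths are asymptotic to $\frac12\mathsf D(G)$. Moreover, we determine $\mathsf D(G)-\mathsf c(H)$ up to a factor of $12$ for every $G$.
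\end{abstract}

\maketitle

\section{Introduction and Main Results}

Rings of integers of number fields, and more generally holomorphy rings in global fields, give rise to Krull monoids that have a finite class group and prime divisors in all classes. For such a monoid the class group alone decides how badly unique factorization fails. A basic task of factorization theory is to turn this principle into formulas.

Let $H$ be such a monoid and suppose that its class group $G$ has at least three elements. For $a\in H$, the set of lengths $\mathsf L(a)$ consists of all $l$ for which $a$ is a product of $l$ atoms. The gaps between consecutive elements of these sets form the set of distances $\Delta(H)$. We write $\daleth(H)$ for the largest value of $\min(\mathsf L(uv)\setminus\{2\})$, where $u,v$ are atoms with $\mathsf L(uv)\ne\{2\}$. The catenary degree $\mathsf c(H)$ is the least $N$ such that any factorization of an element can be transformed into any other by steps that remove at most $N$ atoms and insert at most $N$ atoms. Let
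\[
G\cong C_{n_1}\oplus\ldots\oplus C_{n_r}\quad\text{with}\quad 1<n_1\mid\ldots\mid n_r ,
\]
so that $\mathsf r(G)=r$ is the rank and $\exp(G)=n_r$ is the exponent, and let $\mathsf D(G)$ be the Davenport constant. Then (see \cite{GGS})
\[
\max\Big\{n_r,\ 1+\sum_{i=1}^r\Big\lfloor\frac{n_i}2\Big\rfloor\Big\}\le\daleth(H)\le 2+\max\Delta(H)\le\mathsf c(H)\le\mathsf D(G). \tag{$*$}
\]
Even for $p$-groups, whose Davenport constant is known, the two ends of $(*)$ can differ by a factor close to two. The groups at the very top of this range have been classified. The first statement below is \cite[Theorem 6.4.7]{GHK}, and the second is the main result of Geroldinger and Zhong \cite{GZ}.

\medskip
\noindent{\bf Theorem A.} {\it Let $H$ and $G$ be as above.
\begin{enumerate}
\item The groups with $\mathsf c(H)=\mathsf D(G)$ are the cyclic groups and the elementary $2$-groups.
\item The groups with $\mathsf c(H)=\mathsf D(G)-1$ are $C_2\oplus C_{2n}$ with $n\ge2$ and $C_2^{r-1}\oplus C_4$ with $r\ge2$.
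\end{enumerate}}
\medskip

Further values have been computed for some small groups, such as $C_3^2$ and $C_3^3$ in \cite{GGS}, $C_4^2$ in \cite{GZ}, and recently $C_4^3$ in \cite{GLY}. The last two computations use a classification of the minimal zero-sum sequences of maximal length. Geroldinger, Grynkiewicz and Schmid \cite[Section 5]{GGS} proved a general upper bound, which for $C_n^r$ with $r$ fixed and $n$ large is about $\frac56\mathsf D(G)$.

Our main result says that the catenary degree is at most about half the Davenport constant, unless the exponent or the rank is comparable with $\mathsf D(G)$. Throughout, $\log$ is the natural logarithm.

\begin{theorem}\label{main}
Let $H$ be a Krull monoid with prime divisors in all classes and with finite class group $G$, where $|G|\ge3$. Then
\[
\mathsf c(H)\le\max\Big\{\exp(G),\ \frac{\mathsf D(G)}2+\frac{\exp(G)}4+8\,\mathsf D(G)^{3/4}(\log|G|)^{1/4}\Big\}.
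\]
\end{theorem}

Put $\mathsf D^*(G)=1+\sum_{i=1}^r(n_i-1)$. Then $\mathsf D^*(G)\le\mathsf D(G)$, with equality for $p$-groups, and the left end of $(*)$ exceeds $\frac12\mathsf D^*(G)$. So Theorem \ref{main} closes the gap in $(*)$ asymptotically for a large class of groups.

\begin{corollary}\label{asymp}
Let $H$ run through a sequence of monoids as in Theorem \ref{main} whose class groups satisfy $\mathsf r(G)=o(\mathsf D(G))$ and $\exp(G)=o(\mathsf D(G))$.
\begin{enumerate}
\item We have $\mathsf c(H)\le(\frac12+o(1))\,\mathsf D(G)$.
\item If $\mathsf D^*(G)\sim\mathsf D(G)$, in particular if each $G$ has prime power order, then
\[
\daleth(H)\ \sim\ \max\Delta(H)\ \sim\ \mathsf c(H)\ \sim\ \tfrac12\,\mathsf D(G).
\]
\end{enumerate}
\end{corollary}

By Theorem A.1, neither of the two growth conditions can be dropped. No other relation between the rank and the invariant factors is required. Since $\Delta(H)$ is an interval with minimum $1$ (\cite{GY}), the second statement determines the whole set of distances asymptotically.

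The value of $\mathsf D(G)$ is unknown in general, and it can exceed $\mathsf D^*(G)$ even for $G=C_n^r$ (\cite{GGWZ}). Our proof uses only its definition. The Davenport constant cannot be avoided here, because Corollary \ref{asymp}.1 is false with $\mathsf D^*(G)$ in place of $\mathsf D(G)$ (Remark \ref{star}).

Our second result has no error term and also covers the groups near the two extremes. It is a quantitative form of Theorem A.

\begin{theorem}\label{gap}
Let $H$ and $G$ be as in Theorem \ref{main}, and put
\[
m=\mathsf D(G)-\max\{\exp(G),\ \mathsf r(G)+1\}.
\]
Then $\frac1{12}m\le\mathsf D(G)-\mathsf c(H)\le m$.
\end{theorem}

\begin{corollary}\label{structure}
Let $H$ and $G$ be as in Theorem \ref{main}, and let $j\in\mathbb N_0$. If $\mathsf c(H)\ge\mathsf D(G)-j$, then $G=G_1\oplus G_2$, where $G_1$ is cyclic or an elementary $2$-group and $|G_2|\le3^{12j}$.
\end{corollary}

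We do not obtain an exact formula for $\mathsf c(H)$. Theorem \ref{main} improves on $(*)$ only when $\mathsf D(G)/\log|G|$ is large. For groups of small exponent we have only the weaker bound of Proposition \ref{fivesixths}. We also leave open whether the summand $\frac14\exp(G)$ can be removed, and whether Corollary \ref{asymp}.2 holds without the assumption on $\mathsf D^*(G)$.

Section \ref{sec2} fixes notation and states the results that we quote. In Section \ref{sec3} we study all ways of splitting a product of two minimal zero-sum sequences into two zero-sum parts. Its core is Proposition \ref{half}. The statements above are deduced in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

We follow the notation of \cite{GHK}. For integers $a,b$, the set $[a,b]$ consists of the integers $x$ with $a\le x\le b$. For a finite abelian group $G$, let $\mathsf r_2(G)$ be the number of its even invariant factors. Thus $2g=0$ has $2^{\mathsf r_2(G)}$ solutions $g\in G$.

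\smallskip
\noindent{\bf Zero-sum sequences.} A sequence over $G$ is an element $S=g_1\cdot\ldots\cdot g_l$ of the free abelian monoid with basis $G$. Its length is $|S|=l$, and $-S=(-g_1)\cdot\ldots\cdot(-g_l)$. The sequences with sum zero form a Krull monoid $\mathcal B(G)$, whose atoms are the minimal zero-sum sequences. Their maximal length is $\mathsf D(G)$, and every sequence of length at least $\mathsf D(G)$ has a nonempty zero-sum subsequence. We abbreviate $\mathsf c(\mathcal B(G))$ to $\mathsf c(G)$, and likewise for $\daleth$ and $\Delta$.

\smallskip
\noindent{\bf Krull monoids.} All that we need about Krull monoids is contained in $(*)$ and in the following proposition. See \cite[Section 3.4]{GHK} for its first part and \cite[Theorem 4.2]{GGS} for its second part.

\begin{proposition}\label{transfer}
Let $H$ and $G$ be as in Theorem \ref{main}.
\begin{enumerate}
\item $\mathsf c(H)=\mathsf c(G)$, $\Delta(H)=\Delta(G)$, and $\daleth(H)=\daleth(G)\ge3$.
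\item $\mathsf c(H)\le\max\{\lfloor\frac12\mathsf D(G)+1\rfloor,\ \daleth(G)\}$.
\end{enumerate}
\end{proposition}

\smallskip
\noindent{\bf Disjoint representatives.} We use Haxell's extension of Hall's theorem \cite{Hax} in the following form.

\begin{proposition}\label{haxell}
Let $s\in\mathbb N$, and let $(\mathcal Q_g)_{g\in\Phi}$ be finitely many families of nonempty subsets of a finite set, each subset having at most $s$ elements. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] There are pairwise disjoint sets $Q_g\in\mathcal Q_g$, one for each $g\in\Phi$.
\item[(b)] For some nonempty $\Phi'\subset\Phi$, there is a set with at most $(2s-1)(|\Phi'|-1)$ elements that meets every member of $\bigcup_{g\in\Phi'}\mathcal Q_g$.
\end{enumerate}
\end{proposition}

\section{On products of two minimal zero-sum sequences}\label{sec3}

In this section $G$ is a finite abelian group with $|G|\ge3$, and
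\[
D=\mathsf D(G),\qquad n=\exp(G),\qquad k=\daleth(G).
\]
Thus $3\le k\le D\le|G|$. We fix minimal zero-sum sequences $U,V$ with $k=\min(\mathsf L(UV)\setminus\{2\})$ and write $UV=\prod_{i\in\Omega}a_i$, where $|\Omega|\le2D$. The elements of $\Omega$ are called \emph{positions}. For $I\subset\Omega$ let $\sigma(I)=\sum_{i\in I}a_i$.

From now on an \emph{atom} is a minimal nonempty set $W\subset\Omega$ with $\sigma(W)=0$, a \emph{pair} is an atom with two elements, and a \emph{factorization} is a partition of $\Omega$ into atoms. There is a factorization with $k$ atoms, and every factorization with at least three atoms has at least $k$.

A \emph{cut} is a map $x\colon\Omega\to\{0,1\}$ both of whose fibres have sum zero. It is \emph{simple} if both fibres are atoms, and \emph{composite} otherwise. The decomposition into $U$ and $V$ gives a simple cut. For $I\subset\Omega$, let $x^I$ be the map that differs from $x$ exactly on $I$. If $x$ is a cut, then
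\begin{equation}\label{flip}
x^I\text{ is a cut}\quad\Longleftrightarrow\quad\sum_{i\in I}(2x(i)-1)a_i=0 .
\end{equation}
In particular, if two cuts $x,x'$ differ at every position of $I$ and $x^I$ is a cut, then so is $(x')^I$.

\begin{lemma}\label{basic}
Let $u$ be a simple cut and let $x$ be any cut.
\begin{enumerate}
\item The map $u$ is non-constant on every atom of a factorization with at least three atoms, and on every atom with fewer than $k$ elements.
\item If $x$ is composite, then there is a factorization with at least $k$ atoms such that $x$ is constant on each of them. Consequently $x$ and $u$ differ in at least $k$ positions.
\item If $j\in\mathbb N_0$ and $S\subset\Omega$ with $|S|\ge D+j$, then $x^I$ is a cut for at least $2^{j+1}$ sets $I\subset S$.
\item If $k>n$ and $g\in G$, then there are at most $n/2$ disjoint pairs with terms $g$ and $-g$.
\end{enumerate}
\end{lemma}

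\begin{proof}
1. An atom on which $u$ is constant is a fibre of $u$, so its complement is an atom. This gives the first claim. Applied to a factorization with $k$ atoms, it shows that both fibres have at least $k$ elements, and the second claim follows.

2. If $x$ is constant, take any factorization with $k$ atoms. Otherwise split both fibres into atoms. This yields at least three atoms, hence at least $k$. By 1., each of them contains a position where $x$ and $u$ differ.

3. This is the classical count of zero-sum subsequences (compare \cite{Ol}). For $j=0$ it follows from \eqref{flip}. For $j\ge1$, choose a nonempty $I\subset S$ such that $x^I$ is a cut, and let $i\in I$. Apply the induction hypothesis with the set $S\setminus\{i\}$ to $x$ and to $x^I$. The two resulting families of cuts are disjoint, because they differ at $i$.

4. This is a variant of \cite[Lemma 5.2]{GGS}. Suppose that there are more than $n/2$ such pairs. Each has exactly one position in $u^{-1}(1)$, and this fibre contains no pair. So $(2u(i)-1)a_i$ has the same value at all positions of these pairs. Choose a set $I$ of $n$ such positions that contains exactly one position of the first pair. Then $u^I$ is a cut that is constant on this pair, so it is composite by 1. As $n<k$, this contradicts 2.
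\end{proof}

Lemma \ref{basic} suggests the following plan. Take a simple cut $u$ and a set $S$ of $D$ positions, and change $u$ inside $S$ to get another cut. If the new cut is composite, we obtain at least $k$ disjoint atoms that meet $S$. If almost all of them meet $S$ twice, then $k$ is at most about $D/2$. The difficulty is to choose $u$ and $S$ so that both conditions hold, and the next three lemmas prepare this choice.

Let $\mathcal X\subset\{0,1\}^\Omega$ be nonempty. A position is \emph{frozen} for $\mathcal X$ if all members of $\mathcal X$ agree there, and \emph{free} otherwise. Given $s\in\mathbb N$, an \emph{obstruction} for $\mathcal X$ is a set $W\subset\Omega$ with $|W|\le s$ and the following property: some map $w\colon W\to\{0,1\}$ agrees with the members of $\mathcal X$ at all frozen positions of $W$, but is not the restriction of a member of $\mathcal X$.

The next lemma removes most obstructions by prescribing a few values. It is a deterministic relative of the pinning lemmas of Montanari \cite{Mo} and of Coja-Oghlan, Erg\"ur, Gao, Hetterich and Rolvien \cite{CEGHR}.

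\begin{lemma}\label{pin}
Let $s\ge2$ and $q\ge1$ be integers, and let $\emptyset\ne\mathcal X\subset\{0,1\}^\Omega$. Suppose that, for every partition of $\Omega$ into sets $B_1,\ldots,B_s$ of size at most $\lceil|\Omega|/s\rceil$, the family $\mathcal X$ is a union of at most $q^s$ products $\mathcal X_1\times\ldots\times\mathcal X_s$ with $\mathcal X_\nu\subset\{0,1\}^{B_\nu}$. Then there are $x_0\in\mathcal X$ and $P\subset\Omega$ with $|P|\le|\Omega|/s$ such that
\[
\mathcal X'=\{x\in\mathcal X\mid x|_P=x_0|_P\}
\]
has at most $s^3\log q$ pairwise disjoint obstructions.
\end{lemma}

\begin{proof}
Choose $x_0$ and $P$ so that $f+s|P|$ is minimal, where $f$ is the number of free positions of $\mathcal X'$. Comparison with $P=\emptyset$ gives $s|P|\le|\Omega|$.

Let $W_1,\ldots,W_e$ be disjoint obstructions for $\mathcal X'$, with associated maps $w_1,\ldots,w_e$. Enumerate $\Omega$ so that each $W_j$ occupies consecutive places, and let $B_1,\ldots,B_s$ be the residue classes of places modulo $s$. Then $|W_j\cap B_\nu|\le1$ for all $j$ and $\nu$. Prescribing values turns a product into a product, so $\mathcal X'$ is a union of at most $q^s$ nonempty products.

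We prescribe further values one at a time. Suppose that some $w_j$ agrees with the current family at all of its frozen positions in $W_j$. No member of this family restricts to $w_j$, and the positions of $W_j$ lie in distinct sets $B_\nu$. Hence each of the nonempty products has a position $i\in W_j$ at which all of its members take the value $1-w_j(i)$. Some $i$ serves for a proportion of at least $1/s$ of these products. We prescribe $x(i)=w_j(i)$. The family stays nonempty by the choice of $j$, and the number of nonempty products is multiplied by at most $1-1/s$.

After $t$ steps we have $q^s(1-1/s)^t\ge1$, so the process stops with $t\le s^2\log q$. At that point each $W_j$ contains a position $i$ that is frozen with value $1-w_j(i)$. This position was free for $\mathcal X'$. So $f$ has dropped by at least $e$, and minimality gives $e\le st\le s^3\log q$.
\end{proof}

\begin{lemma}\label{order}
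Let $s\in\mathbb N$ and $\Phi\subset G$, and let $Z\subset\Omega$ contain no atom. Then there are a total order $\prec$ on $\Phi$ and a set $Z_0\subset Z$ with $|Z_0|\le2s|\Phi|$ such that the following holds. If $g,g'\in\Phi$ and $g+\sigma(Q)=g'$ for some $Q\subset Z\setminus Z_0$ with $1\le|Q|\le s$, then $g'\prec g$.
\end{lemma}

\begin{proof}
We use induction on $|\Phi|$, the case $\Phi=\emptyset$ being trivial. For $g\in\Phi$, let $\mathcal Q_g$ consist of all $Q\subset Z$ with $1\le|Q|\le s$ and $g+\sigma(Q)\in\Phi$. Suppose that there are pairwise disjoint sets $Q_g\in\mathcal Q_g$. The map $g\mapsto g+\sigma(Q_g)$ on $\Phi$ has a cycle, and the union of the sets $Q_g$ along this cycle is a nonempty subset of $Z$ with sum zero. This is impossible.

So Proposition \ref{haxell} gives a nonempty $\Phi'\subset\Phi$ and a set $Z'\subset Z$ with $|Z'|\le2s|\Phi'|$ that meets every member of $\mathcal Q_g$ for all $g\in\Phi'$. Let the elements of $\Phi'$ come first, in any order. Order $\Phi\setminus\Phi'$ by the induction hypothesis, with associated set $Z''$, and put $Z_0=Z'\cup Z''$. If $g,g',Q$ are as in the statement, then $g\notin\Phi'$. Hence $g'\prec g$, by construction if $g'\in\Phi'$ and by the induction hypothesis otherwise.
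\end{proof}

\begin{lemma}\label{signed}
Let $G_0\subset G\setminus\{0\}$ with $|G_0|>2\log_2|G|$, and suppose that $g+g'\ne0$ for all distinct $g,g'\in G_0$. Then there are $l\ge4$, distinct elements $g_1,\ldots,g_l\in G_0$ and signs $\varepsilon_1,\ldots,\varepsilon_l$ such that $(\varepsilon_1g_1)\cdot\ldots\cdot(\varepsilon_lg_l)$ is a minimal zero-sum sequence.
\end{lemma}

\begin{proof}
Let $B\subset G_0$ be a maximal subset whose subset sums are distinct. Then $|B|\le\log_2|G|$. Each $g\in G_0\setminus B$ is a signed sum of the elements of a set $B_g\subset B$ with $|B_g|\ge2$. This gives a minimal zero-sum sequence of length $|B_g|+1$, so we may assume that $|B_g|=2$ for all $g$.

A given set occurs as $B_g$ for at most two elements $g$. Since $|G_0\setminus B|>|B|$, the distinct sets $B_g$ cannot be pairwise disjoint. So we find $B_g=\{b,b'\}$ and $B_{g'}=\{b,b''\}$ with $b'\ne b''$. Eliminating $b$ gives a zero-sum sequence $(\pm g)(\pm g')(\pm b')(\pm b'')$. It has no zero-sum subsequence of length one or two, so it is minimal.
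\end{proof}

\begin{proposition}\label{half}
Suppose that $k>n$, and let $s\ge2$ be an integer with $s^4\log|G|\le D$. Then
\[
2k\le D+\frac n2+\frac{14D}s .
\]
\end{proposition}

\begin{proof}
Put $\eta=D/s$. Since $s^3\log|G|\le\eta$ and $\log|G|>1$, we have
\begin{equation}\label{eta}
s\le\eta\qquad\text{and}\qquad 1+s^2\log_2|G|\le\eta .
\end{equation}
Suppose, for a contradiction, that
\begin{equation}\label{contra}
2k>D+\frac n2+14\eta .
\end{equation}
Then $s<k$ and $\lceil|\Omega|/s\rceil\le2\eta+1<k$.

We first apply Lemma \ref{pin} to the family $\mathcal U$ of simple cuts. Let $B_1,\ldots,B_s$ be a partition as in that lemma. The maps $x$ for which the $s$ sums $\sum_{i\in B_\nu}x(i)a_i$ are the same as for a given simple cut form a product, and all of them are cuts. Each of them is reached from the given cut by changing the values on one $B_\nu$ at a time. Since $|B_\nu|<k$, they are all simple by Lemma \ref{basic}.2. So the hypothesis holds with $q=|G|$. We obtain a set $P$ with $|P|\le2\eta$ and a family $\mathcal U'$ with at most $\eta$ disjoint obstructions.

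Let $R\supset P$ be the set of frozen positions of $\mathcal U'$, and let $\xi\colon R\to\{0,1\}$ be the common restriction of its members. A cut is \emph{admissible} if it agrees with $\xi$ on $P$. Thus $\mathcal U'$ is the family of simple admissible cuts. For any cut $x$ put
\[
\rho(x)=|\{i\in R\mid x(i)\ne\xi(i)\}| .
\]
An admissible cut with $\rho(x)>0$ is composite.

An atom $W$ is \emph{good} if $|W|\le s$ and $\xi$ takes both values on $W\cap R$. If $|W|\le s$ and $W$ is not good, then a constant map and Lemma \ref{basic}.1 show that $W$ is an obstruction for $\mathcal U'$. A factorization has at most $2\eta$ atoms with more than $s$ elements, so all but at most $3\eta$ of its atoms are good. With Lemma \ref{basic}.2 this gives
\begin{equation}\label{rho}
|R|\ge2k-6\eta,\qquad\text{and}\qquad\rho(x)\ge k-3\eta\quad\text{for every composite cut }x .
\end{equation}

\begin{enumerate}
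\item[{\bf A1.}] There is an admissible cut $x$ with $0<\rho(x)\le D$, and there is none with $D<\rho(x)\le D+s$.
\end{enumerate}

\noindent{\it Proof of {\bf A1}.} Let $v\in\mathcal U'$. We have $|R\setminus P|\ge2k-8\eta>D$. So the first claim follows from Lemma \ref{basic}.3, applied to $v$ and $D$ positions of $R\setminus P$.

Now let $x$ be admissible with $\rho(x)>D$. Choose $D$ positions of $R$ at which $x$ differs from $v$; none of them lies in $P$. They contain a nonempty set $I$ such that $v^I$ is a cut, and then $x^I$ is a cut as well. Both cuts are admissible, and $\rho(v^I)=|I|$ and $\rho(x^I)=\rho(x)-|I|$ are positive. So both are composite, and \eqref{rho} gives $\rho(x)\ge2k-6\eta>D+s$. \qed

\medskip
Let $\rho_0$ be the largest value in $[1,D]$ that $\rho$ takes on admissible cuts, and let $\mathcal X$ be the family of admissible cuts with $\rho(x)=\rho_0$. We apply Lemma \ref{pin} to $\mathcal X$. Given $B_1,\ldots,B_s$, classify $x\in\mathcal X$ by recording, for each $\nu$, the sum $\sum_{i\in B_\nu}x(i)a_i$ and the contribution of $B_\nu$ to $\rho(x)$. Each class is a product, and each contribution has at most $k\le|G|$ possible values. So the hypothesis holds with $q=|G|^2$. We obtain a set $P'$ with $|P'|\le2\eta$ and a family $\mathcal X'$ with at most $2\eta$ disjoint obstructions.

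Let $F$ be the set of free positions of $\mathcal X'$, and let $\zeta\colon\Omega\setminus F\to\{0,1\}$ be the common restriction of its members. Choose $u\in\mathcal U'$ so that
\[
M=\{i\in\Omega\setminus F\mid u(i)\ne\zeta(i)\}
\]
has as few elements as possible, and put
\[
X=u^{-1}(1),\qquad Y=u^{-1}(0),\qquad T=M\cup\big(F\cap(R\cup X)\big).
\]
Since $u$ and all members of $\mathcal X'$ are admissible, we have $T\cap P=\emptyset$. We need three more assertions.

\begin{enumerate}
\item[{\bf A2.}] Let $W$ be a good atom disjoint from $P\cup P'$. Suppose that some $x\in\mathcal X'$ is constant on $W$ and differs from $\xi$ at exactly one position of $W\cap R$. Then $|W\cap R|=2$ and $W\subset F$.
\item[{\bf A3.}] $|M|\le D\le|T|$.
\item[{\bf A4.}] If $\emptyset\ne I\subset T$ and $u^I$ is a cut, then $u^I$ is composite.
\end{enumerate}

\noindent{\it Proof of {\bf A2}.} The map $x^W$ is an admissible cut, and
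\[
\rho_0\le\rho_0+|W\cap R|-2=\rho(x^W)\le D+s .
\]
By {\bf A1} and the choice of $\rho_0$, we get $\rho(x^W)=\rho_0$. Hence $|W\cap R|=2$, and $x^W\in\mathcal X'$ because $W\cap P'=\emptyset$. So every position of $W$ is free for $\mathcal X'$. \qed

\smallskip
\noindent{\it Proof of {\bf A3}.} Let $x\in\mathcal X'$, and suppose that $|M|>D$. Lemma \ref{basic}.3 gives $\emptyset\ne I\subsetneq M$ such that $u^I$ is a cut. Since $x$ and $u$ differ everywhere on $I$, the map $x^I$ is a cut too, and both cuts are admissible. Outside $F$, they differ from $\zeta$ exactly on $M\setminus I$ and on $I$, respectively. By the choice of $u$, neither of them is simple. So \eqref{rho} gives
\[
2k-6\eta\le\rho(u^I)+\rho(x^I)=\rho_0\le D,
\]
contrary to \eqref{contra}.

For the second inequality, note that $x$ is composite, and take a factorization for $x$ as in Lemma \ref{basic}.2. At least $k-7\eta$ of its atoms are good and disjoint from $P\cup P'$. Such an atom $W$ has a position in $R$ at which $x$ differs from $\xi$, and every such position lies in $T$. If $W$ has only one, then both positions of $W\cap R$ lie in $T$ by {\bf A2}. In either case $|W\cap T|\ge2$. Hence $|T|\ge2k-14\eta>D$. \qed

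\smallskip
\noindent{\it Proof of {\bf A4}.} The cut $u^I$ is admissible. If it is simple, then it lies in $\mathcal U'$, so $I\cap R=\emptyset$. Outside $F$ it differs from $\zeta$ exactly on $M\setminus I$, so the choice of $u$ gives $I\cap M=\emptyset$. Therefore $I\subset X$, and $\sigma(I)=0$ by \eqref{flip}. Since $X$ is an atom, we get $I=X$. But then $u^I$ is constant and hence not simple. \qed

\medskip
We can now choose the set $S$. Put $t_i=(2u(i)-1)a_i$ for $i\in\Omega$. Let $\Phi$ be the set of all $g\in G$ such that $t_i=g$ for more than $s^2$ positions $i$, so that $|\Phi|\le2D/s^2$. Good atoms exist, so $Y\setminus R$ is a proper subset of the atom $Y$. Lemma \ref{order}, with $Z=Y\setminus R$, gives an order on $\Phi$ and a set $Z_0$ with $|Z_0|\le4\eta$. We list the positions of $T$ in five consecutive groups:
\begin{enumerate}
\item[(i)] the positions in $M$;
\item[(ii)] the positions in $(F\cap X)\setminus R$;
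\item[(iii)] the positions $i\in F\cap R\cap Y$ with $t_i\notin\Phi$;
\item[(iv)] the positions $i\in F\cap R$ with $t_i\in\Phi$, in non-decreasing order of $t_i$;
\item[(v)] the positions $i\in F\cap R\cap X$ with $t_i\notin\Phi$.
\end{enumerate}
Let $S$ consist of the first $D$ positions of this list. By {\bf A3} this is possible and $M\subset S$.

By Lemma \ref{basic}.3 and {\bf A4}, there is a composite cut $y$ that agrees with $u$ outside $S$. Let $\mathcal W$ be a factorization for $y$ as in Lemma \ref{basic}.2. Each of its atoms meets $S$. Call $W\in\mathcal W$ \emph{regular} if it is good, is disjoint from $P\cup P'\cup Z_0$, and is not an obstruction for $\mathcal X'$. The number of atoms in $\mathcal W$ that are not regular is at most
\[
3\eta+(2\eta+2\eta+4\eta)+2\eta=13\eta .
\]

\begin{enumerate}
\item[{\bf A5.}] If $W\in\mathcal W$ is regular and $|W\cap S|=1$, then $W$ is a pair contained in $F\cap R$.
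\end{enumerate}

\noindent{\it Proof of {\bf A5}.} Let $W\cap S=\{i\}$. Since $y$ is constant on $W$ and $u$ is not, these two maps differ on $W$ exactly at $i$. So $u$ takes the value $1-u(i)$ throughout $W\setminus\{i\}$, and $i\in R$ because $W$ is good.

We check that $y$ agrees with $\zeta$ on $W\setminus F$. A position of $W\setminus F$ other than $i$ lies outside $S\supset M$, so there $y=u=\zeta$. If $i\notin F$, then $i\in M$ and $y(i)=1-u(i)=\zeta(i)$. As $W$ is not an obstruction, some member of $\mathcal X'$ agrees with $y$ on $W$. By {\bf A2}, we have $W\subset F$ and $W\cap R=\{i,j\}$ for some $j\ne i$.

Put $Q=W\setminus\{i,j\}$ and suppose that $Q\ne\emptyset$. Since $i\in S\cap F\cap R$, the set $S$ contains all of group (ii). As $Q\subset F\setminus R$ is disjoint from $S$, it follows that $Q\subset Y\setminus R$. Hence $j\in Y$ and $i\in X$. So $i$ belongs to group (iv) or (v), and $j$ belongs to group (iii) or (iv). But $i$ is listed before $j$, since $i\in S$ and $j\notin S$. Thus both belong to group (iv), and $t_i\preceq t_j$. On the other hand, $\sigma(W)=0$ means that $t_i+\sigma(Q)=t_j$. Since $Q\cap Z_0=\emptyset$, Lemma \ref{order} gives $t_j\prec t_i$, a contradiction. \qed

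\medskip
The map $u$ is non-constant on every pair $\{i,j\}$, so $t_i=t_j$. We call this element the \emph{value} of the pair. It is the term at the position of the pair in $X$. Since $X$ is an atom with at least three elements, the values are nonzero and no two distinct values have sum zero.

Fix one atom $W_0\in\mathcal W$, and consider the pairs from {\bf A5} other than $W_0$. Each has one position in $S$ and one in $T\setminus S$. By the ordering of group (iv), those with value in $\Phi$ all have the same value. So there are at most $n/2$ of them, by Lemma \ref{basic}.4.

The pairs with value outside $\Phi$ will be regrouped. As long as they have more than $2\log_2|G|$ distinct values, Lemma \ref{signed} provides $l\ge4$ of them whose union splits into two atoms, with sequences $\prod_\nu(\varepsilon_\nu g_\nu)$ and $\prod_\nu(-\varepsilon_\nu g_\nu)$. We replace these pairs by the two atoms, which together contain $l\ge4$ positions of $S$. A value outside $\Phi$ belongs to at most $s^2/2$ disjoint pairs. So at most $s^2\log_2|G|$ of these pairs are left at the end.

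The resulting factorization is either $\mathcal W$ or contains $W_0$ and two new atoms. Hence it has at least $k$ atoms. The new atoms contain on average at least two positions of $S$. Each old atom contains at least one, and at most $13\eta+1+\frac n2+s^2\log_2|G|$ of them contain exactly one. By \eqref{eta},
\[
2k\le|S|+13\eta+1+\frac n2+s^2\log_2|G|\le D+\frac n2+14\eta,
\]
which contradicts \eqref{contra}.
\end{proof}

The next bound is weaker, but it needs no assumption on $|G|$. As in \cite[Section 5]{GGS}, it comes from a factorization with few pairs.

\begin{proposition}\label{fivesixths}
If $k>n$, then $6k\le5D+\mathsf r_2(G)+\frac n2$.
\end{proposition}

\begin{proof}
Put $e=\mathsf r_2(G)$. No atom has only one element. So a factorization with at least $k$ atoms, $p'$ of which are pairs, gives $3k\le2D+p'$. It suffices to find one with $2p'\le D+e+\frac n2$.

Let $u$ be a simple cut with fibres $X=u^{-1}(1)$ and $Y=u^{-1}(0)$. Define $t_i$ and the value of a pair as in the previous proof. For each $g\in G$, choose a largest family of disjoint pairs with value $g$, and let $p_g$ be its size. Then $p_g\le n/2$ by Lemma \ref{basic}.4. If $2\sum_gp_g\le D+e$, any factorization with $k$ atoms will do. Otherwise list the positions of the chosen pairs so that equal values are consecutive, and let $S$ consist of the first $D+e$ of them.

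By Lemma \ref{basic}.3, there are at least $2^{e+1}$ sets $I\subset S$ for which $u^I$ is a cut. Suppose that all these cuts are simple. Then each such $I$ is a union of chosen pairs by Lemma \ref{basic}.1, and so $2\sigma(I\cap X)=0$ by \eqref{flip}. Hence two distinct such sets $I,I'$ satisfy $\sigma(I\cap X)=\sigma(I'\cap X)$. The set $J=(I\cap X)\cup(I'\cap Y)\subset S$ has $\sum_{i\in J}t_i=2\sigma(I\cap X)=0$, so $u^J$ is a cut. But $J$ is not a union of chosen pairs, a contradiction.

So some composite cut agrees with $u$ outside $S$. It gives a factorization with at least $k$ atoms, all of which meet $S$. Let $p'_g$ be the number of its pairs with value $g$, and let $s_g=|\{i\in S\mid t_i=g\}|$. Then $p'_g\le\min\{s_g,p_g\}$. For all $g$ with at most one exception, $s_g\in\{0,2p_g\}$ and hence $2p'_g\le s_g$. For the exceptional value, $2p'_g\le s_g+p_g\le s_g+\frac n2$. Summing over $g$ gives $2p'\le D+e+\frac n2$.
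\end{proof}

\section{Proof of the Main Results}\label{sec4}

We keep the abbreviations $D$, $n$ and $k$, and we write $r=\mathsf r(G)$.

\begin{proof}[Proof of Theorem \ref{main}]
Put $t=(D/\log|G|)^{1/4}$, so that the last summand in the asserted bound is $8D/t$. If $t\le16$, the assertion follows from $\mathsf c(H)\le D$. Let $t>16$ and $s=\lfloor t\rfloor$, so that $s\ge\frac78t$. By Proposition \ref{half}, either $k\le n$ or
\[
k\le\frac D2+\frac n4+\frac{7D}s\le\frac D2+\frac n4+\frac{8D}t .
\]
The right-hand side also exceeds $\frac12D+1$. Now apply Proposition \ref{transfer}.2.
\end{proof}

\begin{proof}[Proof of Corollary \ref{asymp}]
We have $n_1+\ldots+n_r\le D+r$. The inequality of the arithmetic and geometric means gives $\log|G|\le r\log(1+D/r)$, which is $o(D)$ because $r=o(D)$. So the first statement follows from Theorem \ref{main}. For the second, combine the first with $(*)$ and with $1+\sum_i\lfloor n_i/2\rfloor>\frac12\mathsf D^*(G)$.
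\end{proof}

\begin{proof}[Proof of Theorem \ref{gap} and of Corollary \ref{structure}]
By $(*)$ we have $\mathsf c(H)\ge\max\{n,r+1\}$, which gives $0\le D-\mathsf c(H)\le m$. For the lower bound, Proposition \ref{transfer}.2 leaves three cases. If $\mathsf c(H)\le\frac12D+1$, then $D\ge3$ implies that $D-\mathsf c(H)\ge\frac1{12}(D-1)\ge\frac1{12}m$. If $\mathsf c(H)=k\le n$, then $D-\mathsf c(H)\ge D-n\ge m$. If $\mathsf c(H)=k>n$, then Proposition \ref{fivesixths} and $D\ge n+r-1$ give
\[
12\,(D-\mathsf c(H))\ge2D-2r-n\ge D-r-1\ge m .
\]
This proves the theorem.

Now suppose that $\mathsf c(H)\ge D-j$. Then $m\le12j$, and $D\ge\mathsf D^*(G)$ shows that
\[
\sum_{i=1}^{r-1}(n_i-1)\le12j\qquad\text{or}\qquad\sum_{i=1}^r(n_i-2)\le12j .
\]
In the first case take $G_1=C_{n_r}$ and use $n_i\le2^{n_i-1}$. In the second case let $G_1$ be the sum of the $C_{n_i}$ with $n_i=2$, and use $n_i\le3^{n_i-2}$ for $n_i\ge3$. In both cases $G_2$ is the sum of the remaining summands.
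\end{proof}

\begin{remark}\label{star}
We show that $\mathsf D(G)$ cannot be replaced by $\mathsf D^*(G)$ in Corollary \ref{asymp}.1. Fix a group $K$ with $\mathsf D(K)>\mathsf D^*(K)$ (see \cite{GGWZ} for examples), and put $d=\mathsf D(K)-1$. A zero-sum free sequence of length $d$ generates $K$. For an integer $t\ge2$, place a copy of it in each summand of $K^t$. This defines an epimorphism $\mathbb Z^{dt}\to K^t$ whose kernel $L$ contains no nonzero vector with entries in $\{0,1\}$. The group $G=\mathbb Z^{dt}/tL$ has rank $dt$ and exponent $t\exp(K)$, and
\[
\mathsf D^*(G)\le t^2\,(d+\mathsf D^*(K)-1)\le t^2(2d-1).
\]

Let $e_1,\ldots,e_{dt}\in G$ be the images of the unit vectors. Put $h=(t-1)\sum_ie_i$ and $A=(-h)\prod_ie_i^{t-1}$. A zero-sum subsequence of $A(-A)$ gives a relation $\sum_ix_ie_i=\varepsilon h$ with $|x_i|\le t-1$ and $\varepsilon\in\{0,\pm1\}$. If $\varepsilon=0$, then $(x_i)\in tL$, so all $x_i$ vanish. If $\varepsilon=\pm1$, then the vector $(t-1-\varepsilon x_i)_i\in tL$ has entries in $\{0,t\}$, so it vanishes. Hence the only minimal zero-sum subsequences are $A$, $-A$ and those of length two.

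It follows that $\mathsf L(A(-A))=\{2,|A|\}$ and $\mathsf c(G)\ge|A|>dt(t-1)$. As $t\to\infty$, the rank and the exponent are $o(\mathsf D(G))$, while $\liminf\mathsf c(G)/\mathsf D^*(G)\ge d/(2d-1)>\frac12$.
\end{remark}

\end{document}
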